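\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Sharp localization in a decaying potential]{Sharp Dynamical Localization for the One-dimensional Continuum Anderson Model with Decaying Disorder of Arbitrary Law}
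\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the continuum Anderson model on the line with an envelope of order $|x|^{-\alpha}$, $0<\alpha<\frac12$, and bounded centered couplings of arbitrary law, Bernoulli included. We determine the averaged eigenfunction correlator up to a constant factor and compute its exact rate of decay. For monotone envelopes and a non-negative single-site potential, we characterize the compact intervals of positive energies in which dynamical localization holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In one dimension, any amount of i.i.d.\ disorder traps a quantum particle, and no smoothness of its law is needed. Bernoulli potentials are treated in \cite{CKM} on the lattice and in \cite{DaSiSt} in the continuum, where transport may persist at a discrete set of energies \cite{JSS,DLS}. On the lattice, the laws may even vary from site to site as long as they do not degenerate \cite{GK}.

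The picture changes when the disorder is damped by an envelope of order $|x|^{-\alpha}$. The spectrum is then absolutely continuous for $\alpha>\frac12$ and pure point for $\alpha<\frac12$ \cite{DSS,KU,KLS}, and transport occurs at the critical value \cite{GKT}. For $\alpha<\frac12$, dynamical localization on the lattice is due to Simon \cite{Si}. The continuum problem was left open in \cite{DS} and was taken up by Bourget, Moreno Flores and Taarabt \cite{BMT}, whose work is the closest to ours. They bound the averaged eigenfunction correlator by a stretched exponential with an unspecified rate. Both \cite{Si} and \cite{BMT} require the couplings to have a density.

The exact averaged rate is a delicate question even without an envelope. Jitomirskaya, Kr\"uger and Liu \cite{JKL} asked whether it equals the Lyapunov exponent for the Anderson model, and Macera \cite{Ma} showed that it does not at strong disorder. At weak disorder, a smaller rate is predicted in the physics literature \cite{Go}.

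Here we remove all regularity assumptions from the result of \cite{BMT} and find the optimal form of its conclusion. Away from a discrete set of energies, the averaged rate is exactly one half of the almost sure rate, which is the minimum of the Lyapunov exponent. We also analyze the exceptional energies. Some of them change the constant, some change the exponent, and some destroy dynamical localization. In particular, the main theorem of \cite{BMT} does not hold on every interval for which it is stated.

The main tool is a Harnack inequality for moments of transfer matrices, uniform in the length of the product. It takes the place of spectral averaging. We combine it with the average over boundary conditions introduced by Carmona \cite{Car}, which was used to describe eigenfunctions in \cite{RV}. The diffusion approximation of the Pr\"ufer phase and its anomalies are classical \cite{KW,DG,SB}. Regularity of the phase for weak stationary Bernoulli disorder was studied by Bourgain \cite{B1,B2}. Our scale-by-scale smoothing is close in spirit to the work of Kittle \cite{Ki} on Furstenberg measures.

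\subsection*{Structure of the article}
Section \ref{sec:model} contains the model and the results. The Harnack inequality and the asymptotics of transfer matrices are proved in Section \ref{sec:transfer}. Section \ref{sec:correlator} expresses the correlator through transfer matrices, and Section \ref{sec:DL} gives the proof of the main theorem. Critical energies are studied in Section \ref{sec:critical}. Two standard tools are stated in the Appendix.

\section{Model and main results}\label{sec:model}

Let $(\omega_n)_{n\in\Z}$ be bounded i.i.d.\ real random variables with mean $0$ and variance $1$. Nothing else is assumed about their law. Let $u\in L^\infty(\R)$ be real, non-zero and supported in $[0,1]$. Fix $0<\alpha<\frac12$, $\lambda>0$ and positive numbers $a_n$ with $a_n|n|^\alpha\to1$ as $|n|\to\infty$. (A negative $\lambda$ can be absorbed in the $\omega_n$.) We consider
\[
H=-\Delta+\sum_{n\in\Z}\sigma_n\omega_n\,u(\cdot-n)\quad\text{on }L^2(\R),\qquad \sigma_n=\lambda a_n .
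\]
For $x,y\in\Z$, let $\chi_x$ be the indicator function of $[x,x+1]$. The correlator in an interval $I$ is
\[
Q(x,y;I)=\sup\big\{\|\chi_xf(H)\chi_y\|:\ f\text{ Borel},\ |f|\le 1,\ f=0\text{ outside }I\big\}.
\]
Throughout, $E=k^2$ with $k>0$, and
\[
\hat u(p)=\int u(t)e^{-ipt}dt,\qquad \beta(k)=\frac{|\hat u(2k)|^2}{8k^2},\qquad s(\theta)=-\frac1k\int u(t)\sin^2(\theta+kt)\,dt .
\]

We first recall \cite[Theorem 2.4]{BMT}. It assumes that $\omega_0$ has a bounded density and that $u\geq0$ is bounded below on some interval. It asserts that, for each compact $I\subset(0,\infty)$ and each $y$, there are $c,C>0$ with
\begin{equation}\label{eq:BMT}
\E[Q(x,y;I)]\le Ce^{-c|x|^{1-2\alpha}} .
\end{equation}
(The exponent is printed there as $1-\alpha$, while the proof gives $1-2\alpha$.) The proof relies, in \cite[Lemma 3.3]{BMT}, on a positive lower bound for the Lyapunov exponent on $I$. This is not available if $\hat u(2k)$ vanishes.

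To a solution $\phi$ at energy $E$ we attach $\zeta=\phi'/k+i\phi\in\mathbb C\simeq\R^2$. The transfer matrix $\T(x,y;E)\in SL_2(\R)$ maps $\zeta(y)$ to $\zeta(x)$. Let $T(g)=T(g,E)$ be the transfer matrix from $0$ to $1$ for the potential $gu$. We define traceless matrices $A=A(k)$ and $B=B(k)$ by
\begin{equation}\label{eq:AB}
T(g)=e^{ik}\exp\big(gA+g^2B+O(g^3)\big).
\end{equation}

\begin{definition}
A compact interval $I\subset(0,\infty)$ of positive length is \emph{admissible} if
\[
s(\theta)^2+s(\theta+k)^2+s(\theta+2k)^2>0\qquad\text{for all }\theta\in\R,\ k^2\in I .
\]
An energy $k^2$ is \emph{critical} if $\hat u(2k)=0$, or if $k\in\pi\Z$ and $B(k)\in\R A(k)$.
\end{definition}

If $u\ge0$, as in \cite{BMT}, then $s<0$ and \emph{every} compact interval in $(0,\infty)$ is admissible. For general $u$, the function $s$ has at most two zeros modulo $\pi$ when $\hat u(2k)\ne0$. Hence $I$ is admissible as soon as it avoids the discrete set where $2k\in\pi\Z$ or $\hat u(2k)=0$.

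Our main result is the following.

\begin{theorem}\label{thm:main}
Let $I$ be admissible and $y\in\Z$.
\begin{enumerate}
\item The limit
\[
\Gamma(I)=-\lim_{|x|\to\infty}\frac{\log\E[Q(x,y;I)]}{|x|^{1-2\alpha}}
\]
exists and is given by \eqref{eq:Gamma} below. It is positive, so that \eqref{eq:BMT} holds, if and only if $I$ contains no critical energy.
\item Suppose that $2k\notin\pi\Z$ for all $k^2\in I$, and let $\gamma(I)=\frac{\lambda^2}{1-2\alpha}\min_{k^2\in I}\beta(k)$. Then $\Gamma(I)=\frac12\gamma(I)$. More generally,
\[
-\lim_{|x|\to\infty}\frac{\log\E[Q(x,y;I)^p]}{|x|^{1-2\alpha}}=
\begin{cases}(p-\frac{p^2}2)\,\gamma(I),&0<p\le1,\\[1mm] \frac12\gamma(I),&p\ge1,\end{cases}
\]
and $-|x|^{2\alpha-1}\log Q(x,y;I)\to\gamma(I)$ almost surely.
\end{enumerate}
\end{theorem}

The proof also shows that the spectrum in $(0,\infty)$ is almost surely simple and pure point. It rests on a non-asymptotic estimate. We write $f\asymp g$ if $cg\le f\le Cg$, where $c,C>0$ depend only on the model and on $I$.

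\begin{theorem}\label{thm:twosided}
Let $I$ be admissible. For all $x,y\in\Z$ and all intervals $I'\subset I$,
\[
\E[Q(x,y;I')]\asymp\int_{I'}\E\left[\frac{\log(2\|\T(x,y;E)\|)}{\|\T(x,y;E)\|}\right]dE .
\]
\end{theorem}

For $x=y$ this reads $\E\|\chi_yP_{I'}(H)\chi_y\|\asymp|I'|$, an optimal Wegner-type bound that holds even for Bernoulli couplings.

We now allow critical energies. Let $e^{\ell(\sigma,E)}$ be the spectral radius of the map
\begin{equation}\label{eq:M}
N\mapsto\E\big[T(\sigma\omega_0,E)^t\,N\,T(\sigma\omega_0,E)\big]
\end{equation}
on the three-dimensional space of real symmetric $2\times2$ matrices, and put
\[
\Sigma(x,y;E)=\sum_{\min(x,y)\le j<\max(x,y)}\ell(\sigma_j,E).
\]
We will see that, for fixed $E$, the function $\ell$ has an exact order $\sigma^{\kappa(E)}$ as $\sigma\downarrow0$. Here $\kappa(E)\in[2,\infty]$, and $\kappa=\infty$ means that $\ell$ vanishes for small $\sigma$. One has $\kappa(E)=2$ whenever $\hat u(2k)\sin k\ne0$.

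\begin{theorem}\label{thm:dichotomy}
Let $I$ be admissible, and let $(a_n)$ be eventually monotone as $n\to+\infty$ and as $n\to-\infty$. Then, for all $x,y\in\Z$,
\begin{equation}\label{eq:Sigma}
c\int_Ie^{-\Sigma(x,y;E)/2}dE\le\E[Q(x,y;I)]\le C\int_Ie^{-c\,\Sigma(x,y;E)}dE .
\end{equation}
For fixed $y$ and large $|x|$, the following alternative holds.
\begin{enumerate}
\item If $\alpha\kappa(E)<1$ for all $E\in I$, then $\E[Q(x,y;I)]\le e^{-|x|^{\varepsilon}}$ for some $\varepsilon>0$.
\item Otherwise, $\E[Q(x,y;I)]\ge|x|^{-C}$.
\end{enumerate}
\end{theorem}

Both cases occur at critical energies.

\begin{theorem}\label{thm:examples}
Let $(a_n)$ be as in Theorem \ref{thm:dichotomy}, fix $y$, and let $|x|$ be large.
\begin{enumerate}
\item Let $u\ge0$, $\frac14<\alpha<\frac12$, and let $I$ contain $k_0^2$ with $\hat u(2k_0)=0$ and $k_0\notin\pi\Z$. Then $\E[Q(x,y;I)]\ge c|x|^{\alpha-1/2}$. In particular, $\sum_x\E[Q(x,y;I)^2]=\infty$.
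\item Let $u$ be the indicator function of $[0,1]$ and let $I$ contain $(\pi m)^2$ for some integer $m\ge1$. Then
\[
-\log\E[Q(x,y;I)]\asymp\begin{cases}|x|^{1-4\alpha},&0<\alpha<\frac16,\\ |x|^{1/3}(\log|x|)^{1/2},&\alpha=\frac16,\\ |x|^{(1-2\alpha)^2/(1+2\alpha)},&\frac16<\alpha<\frac12 .\end{cases}
\]
\end{enumerate}
\end{theorem}

Part (1) applies to the indicator function of $[\frac18,\frac78]$ with $k_0=4\pi/3$. With uniformly distributed couplings, this model satisfies all the hypotheses of \cite{BMT}, yet it fails to be dynamically localized in the sense of \cite[Definition 2.3]{BMT}.

We do not treat energies $E\le0$, unbounded couplings, or the non-admissible energies that can occur when $u$ changes sign. When $I$ contains a critical energy, \eqref{eq:Sigma} does not identify the constant in the exponent.

\section{Moments of transfer matrices and Pr\"ufer transform}\label{sec:transfer}

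From now on $I$ is admissible, and all estimates are uniform in $E\in I$ and $q\in[-3,3]$. Let $\Tor=\R/\pi\Z$ and let $\av{\cdot}$ denote the mean over $\theta\in\Tor$. We set
\[
Z_q(x,y)=Z_q(x,y;E)=\av{\E|\T(x,y;E)e^{i\theta}|^q}.
\]
For $M\in SL_2(\R)$, the mean $\av{|Me^{i\theta}|^q}$ depends only on $\|M\|=\|M^{-1}\|$, and $\theta\mapsto\arg(Me^{i\theta})$ has derivative $|Me^{i\theta}|^{-2}$. A change of variables therefore gives
\begin{equation}\label{eq:sym}
Z_q(x,y)=Z_q(y,x)=Z_{-2-q}(x,y),\qquad Z_0=Z_{-2}=1 .
\end{equation}
As $Z_q$ is convex in $q$, it is minimal at $q=-1$ and at most $1$ on $[-2,0]$. The central estimate of the paper is the following Harnack inequality.

\begin{theorem}\label{thm:harnack}
For all $x,y\in\Z$ and all unit vectors $v$, we have $\E|\T(x,y;E)v|^q\asymp Z_q(x,y)$.
\end{theorem}

By independence, it implies that for every integer $z$ between $x$ and $y$,
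\begin{equation}\label{eq:mult}
Z_q(x,y)\asymp Z_q(x,z)Z_q(z,y).
\end{equation}

\subsection{Comparison with a diffusion}
For a potential $V$ we have $\zeta'=ik\zeta+\frac{V}{2ik}(\zeta-\bar\zeta)$. Hence
\begin{equation}\label{eq:ab}
T(g)\zeta=\sa\zeta+\sfb\bar\zeta,\qquad|\sa|^2-|\sfb|^2=1,\qquad A\zeta=\frac{\hat u(0)\zeta-\hat u(2k)\bar\zeta}{2ik},
\end{equation}
with $\sa,\sfb$ analytic in $(g,k)$.

We extend a function $f$ on $\Tor$ to the punctured plane by $f(Re^{i\theta})=R^qf(\theta)$, and write $(f\circ M)(\theta)=f(Me^{i\theta})$. For traceless $X$, put $s_X(\theta)=\im(e^{-i\theta}Xe^{i\theta})$. Then $\re(e^{-i\theta}Xe^{i\theta})=-\frac12s_X'$ and $s_A=s$. Thus
\[
D_Xf:=\frac d{dt}\Big|_{t=0}f\circ e^{tX}=s_Xf'-\frac q2s_X'f .
\]
Define
\[
S_\varphi f=f(\cdot+\varphi),\qquad\cL=\tfrac12D_A^2+D_B,\qquad\cL^\varphi=S_\varphi\cL S_{-\varphi},\qquad P_jf=\E[f\circ T(\sigma_j\omega_j)].
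\]
The operators $P_j$ preserve positivity. By \eqref{eq:AB} and Taylor's formula, in every Sobolev space $H^r(\Tor)$,
\begin{equation}\label{eq:taylor}
\|P_jf-(1+\sigma_j^2\cL)S_kf\|_{H^r}\le C_r\sigma_j^3\|f\|_{H^{r+3}} .
\end{equation}
Also $|\log P_j1|\le C\sigma_j^2$.

A \emph{block} is a set $J=[m,n)\cap\Z$. We put
\[
\tau_J=\sum_{j\in J}\sigma_j^2,\qquad\sigma_J=\max_{j\in J}\sigma_j,\qquad\bP_J=P_m\cdots P_{n-1},
\]
so that $\bP_Jf(\theta)=\E f(\T(n,m)e^{i\theta})$. If $J$ has at least three sites, we split it from left to right into groups $G_1,\dots,G_N$ of three to five consecutive sites and define
\[
\cL_G=\frac1{\tau_G}\sum_{j\in G}\sigma_j^2\cL^{(j-m)k},\qquad U_J=e^{\tau_{G_1}\cL_{G_1}}\cdots e^{\tau_{G_N}\cL_{G_N}}S_{(n-m)k}.
\]
The leading coefficient of $\cL^\varphi$ is $\frac12s(\theta+\varphi)^2$. Since $I$ is admissible and $\sigma_{j+1}\asymp\sigma_j$, the operators $\cL_G$ are uniformly elliptic.

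\begin{lemma}\label{lem:block}
Fix an integer $r\ge1$ and $\tau\ge1$. There are $c_0,C_0,C>0$ such that, for each block with at least three sites and $1\le\tau_J\le\tau$:
\begin{enumerate}
\item[(a)] $U_Jf\ge c_0\av f$ and $\|U_Jf\|_{H^r}\le C_0\av f$ for all $f\ge0$;
\item[(b)] $\|(\bP_J-U_J)f\|_{H^r}\le C\sigma_J\|f\|_{H^{r+4}}$ for all $f$.
\end{enumerate}
The same holds, uniformly in $\sigma\in(0,1]$, if $(\sigma_j)$ is replaced by the constant sequence $\sigma$.
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{lem:parabolic}. For (b), we first show that $\|P_j\|_{H^r\to H^r}\le1+C\sigma_j^2$. Taking the image angle as the variable of integration, we can write
\[
\|f\circ T(g)\|_{H^r}^2=\sum_{l,l'\le r}\int c_{ll'}(g,\theta)f^{(l)}(\theta)f^{(l')}(\theta)\,d\theta
\]
with smooth coefficients independent of $f$. At $g=0$ this equals $\|f\|_{H^r}^2$. The term linear in $g=\sigma_j\omega_j$ has mean zero, and the remainder is at most $C\sigma_j^2\|f\|_{H^r}^2$. Jensen's inequality gives the claim.

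Next, let $\tilde P_j=S_{(j-m)k}P_jS_{-(j-m+1)k}$, so that $\bP_J=\tilde P_m\cdots\tilde P_{n-1}S_{(n-m)k}$. By \eqref{eq:taylor}, both $\prod_{j\in G}\tilde P_j$ and $e^{\tau_G\cL_G}$ equal $1+\tau_G\cL_G$ up to an error of norm $O(\sigma_J\tau_G)$ from $H^{r+4}$ to $H^r$. We replace one group at a time. Products of the $\tilde P_j$ are bounded on $H^r$ by the claim, and products of the exponentials are bounded on $H^{r+4}$ by Lemma \ref{lem:parabolic}. The errors add up to $O(\sigma_J\tau_J)$.
\end{proof}

\subsection{The Harnack inequality}
Lemma \ref{lem:block}(b) loses derivatives. We compensate by discarding high frequencies before each block, at a summable cost.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
The reflection $t\mapsto-t$ gives a model of the same type, with $s(\theta)$ replaced by $s(-\theta-k)$, and $I$ stays admissible. So we may assume $y<x$. We have to show that $h=\bP_{[y,x)}1$ satisfies $\max h\le C\min h$.

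Fix $r$ with $\alpha(r-1)>8$ and apply Lemma \ref{lem:block} with $\tau=2$. Let $K_0=\max(4C_0/c_0,\|1\|_{H^r})$ and
\[
\mathcal C=\{f>0:\ \|f\|_{H^r}\le K_0\min f\}.
\]
Consider a block with $1\le\tau_J\le2$ and $\sigma_J\le\sigma_*$, where $\sigma_*$ is a small constant. Let $\Pi_J$ be the projection on Fourier modes of order at most $\sigma_J^{-1/8}$. For $f\in\mathcal C$,
\begin{equation}\label{eq:cut}
|\Pi_Jf-f|\le\varepsilon_Jf,\quad\varepsilon_J=CK_0\sigma_J^{(r-1)/8},\qquad\|\Pi_Jf\|_{H^{r+4}}\le CK_0\sigma_J^{-1/2}\av f .
\end{equation}
If $\sigma_*$ is small, then $\varepsilon_J\le\frac12$. So $\Pi_Jf$ is positive, and it has mean $\av f$. Lemma \ref{lem:block} gives
\[
\bP_J\Pi_Jf\ge\big(c_0-CK_0\sigma_J^{1/2}\big)\av f,\qquad\|\bP_J\Pi_Jf\|_{H^r}\le\big(C_0+CK_0\sigma_J^{1/2}\big)\av f .
\]
Hence $\bP_J\Pi_J$ maps $\mathcal C$ into itself once $\sigma_*$ is small enough.

Let $J_1,\dots,J_N$ be consecutive blocks of this kind, with union $J$. Then $f_0=\bP_{J_1}\Pi_{J_1}\cdots\bP_{J_N}\Pi_{J_N}1$ belongs to $\mathcal C$, so $\max f_0\le C\min f_0$. By \eqref{eq:cut} and positivity of the $\bP_{J_i}$,
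\[
\prod_i(1-\varepsilon_{J_i})\,\bP_J1\le f_0\le\prod_i(1+\varepsilon_{J_i})\,\bP_J1 .
\]
Since $\sum_i\varepsilon_{J_i}\le C\sum_{j\in\Z}\sigma_j^{(r-1)/8}<\infty$, we obtain
\begin{equation}\label{eq:flat}
\max\bP_J1\le C\min\bP_J1
\end{equation}
with $C$ independent of $N$.

The bound \eqref{eq:flat} also holds when $\tau_J$ is bounded, because $|\log P_j1|\le C\sigma_j^2$. Only finitely many $\sigma_j$ exceed $\sigma_*$, so $[y,x)$ is a union of at most five consecutive pieces of these two types. By positivity, \eqref{eq:flat} passes to the union of two adjacent pieces, with the product of the constants. This finishes the proof.
\end{proof}

\subsection{Asymptotics}
The coefficients of $\cL$ are trigonometric polynomials of degree two in $2\theta$, so $\cL^\varphi=\sum_{|l|\le2}e^{2il\varphi}\cL_l$. The operator $\cL_0$ has constant coefficients, and
\[
\cL_01=\av{\cL1}=\frac{q(q+2)}8\av{(s')^2}=\frac{q(q+2)}2\beta(k).
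\]
For $k^2\in I$ and $\xi\in[-\infty,\infty]$, define the elliptic operator
\[
\cG(k,\xi)=\begin{cases}\frac12(\cL+\cL^{k})+\xi\partial_\theta,&\text{if }2k\in\pi\Z\text{ and }|\xi|<\infty,\\ \cL_0,&\text{otherwise.}\end{cases}
\]
Let $\Lambda_q(k,\xi)$ be its principal eigenvalue on $\Tor$, that is, the one with a positive eigenfunction. In the second case, $\Lambda_q=\frac12q(q+2)\beta(k)$.

\begin{proposition}\label{prop:asymptotics}
Fix $y$ and $q$. Along any sequence with $|x|\to\infty$, $k^2\in I$, $k\to k_0$ and $\lambda^{-2}|x|^{2\alpha}(k-k_0)\to\xi\in[-\infty,\infty]$,
\[
\frac{\log Z_q(x,y;k^2)}{|x|^{1-2\alpha}}\longrightarrow\lambda^2\int_0^1\Lambda_q(k_0,\xi t^{2\alpha})\,t^{-2\alpha}dt .
\]
\end{proposition}

\begin{proof}
Fix $\tau\geq1$. Consider first blocks $J=[m,n)$ with $|m|\to\infty$, $\tau_J\to\tau$ and $(k-k_0)/\sigma_m^2\to\xi'$, and let $\cG=\cG(k_0,\xi')$. We claim that
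\begin{equation}\label{eq:local}
\bP_J1\to e^{\tau\cG}1\quad\text{uniformly on }\Tor .
\end{equation}
By Lemma \ref{lem:block}(b) it suffices to consider $U_J1$. This is the value at time $0$ of the solution of a backward equation $-\partial_tf=\cL(t)f$, $f(\tau_J)=1$, where $\cL(t)$ runs through the $\cL_{G_i}$.

Since $|J|=o(|m|)$, we have $\sigma_j/\sigma_m\to1$ uniformly on $J$. Summing geometric series, we find that $\sum_{m\le j<m+t/\sigma_m^2}\sigma_j^2e^{2il(j-m)k}$ converges to $\int_0^te^{2il\xi't'}dt'$ if $lk_0\in\pi\Z$ and $\xi'$ is finite. It converges to $t$ if $l=0$, and to $0$ in all other cases. So the coefficients of $\cL(t)$ converge weakly in $t$. The limit is $S_{\xi't}\frac12(\cL+\cL^{k_0})S_{-\xi't}$ in the first case of the definition of $\cG$, and $\cL_0$ in the second.

The solutions are bounded and Lipschitz in $t$ with values in every $H^r$. By compactness and uniqueness, they converge to the solution of the limiting equation. In the first case, the substitution $f=S_{\xi't}\tilde f$ turns that equation into $-\partial_t\tilde f=\cG\tilde f$. This proves \eqref{eq:local}.

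By Theorem \ref{thm:harnack} and \eqref{eq:local}, $\max e^{\tau\cG}1\le C\min e^{\tau\cG}1$, with $C$ independent of $\tau$, $k_0$ and $\xi'$. Pairing with the positive eigenfunction of $\cG^*$ shows that $e^{\tau\Lambda_q(k_0,\xi')}$ lies between this minimum and this maximum. Therefore
\begin{equation}\label{eq:local2}
\lim\big|\tau_J^{-1}\log Z_q(n,m)-\Lambda_q(k_0,\xi')\big|\le C/\tau .
\end{equation}

Now cut each half-line issuing from $y$ into successive minimal blocks with $\tau_J\ge\tau$. Let $\Lambda^{(j)}=\tau_J^{-1}\log Z_q(n,m)$, where $J=[m,n)$ is the block containing $j$. These numbers are bounded. There are $O(|x|^{1-2\alpha}/\tau)$ blocks between $y$ and $x$, so \eqref{eq:mult} gives
\[
\log Z_q(x,y)=\sum_{j\text{ between }y\text{ and }x}\sigma_j^2\Lambda^{(j)}+O(|x|^{1-2\alpha}/\tau)+O(\tau).
\]
For $j=\lfloor tx\rfloor$ with $0<t<1$, \eqref{eq:local2} applies with $\xi'=\xi t^{2\alpha}$. We conclude by dominated convergence in $t$, and then let $\tau\to\infty$.
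\end{proof}

\section{From transfer matrices to the correlator}\label{sec:correlator}

Fix $y\in\Z$. In this section and the next, solutions are described by $\Phi=\phi'+i\phi$. This conjugates $\T$ by matrices that are bounded on $I$ together with their inverses. So Theorem \ref{thm:harnack} remains valid, and we keep the notation. Given $(E,\theta)$, let $\phi$ be the solution with $\Phi(y)=e^{i\theta}$, and let $R(t)=|\Phi(t)|$.

Let $\rho$ be the $2\times2$ spectral matrix of $H$ with base point $y$ \cite[Chapter 9]{CL}. Write $\mu=\tr\rho$ and $d\rho=\dot\rho(E)\,d\mu$. The main result of this section is the following.

\begin{proposition}\label{prop:nu}
Almost surely, $\dot\rho(E)$ has rank one for $\mu$-almost every $E\in I$. Let $\nu$ be the image of $\mu|_I$ under $E\mapsto(E,\operatorname{Ran}\dot\rho(E))\in I\times\Tor$. Then $\nu$ has mass at most $C$, and for all intervals $I'\subset I$ and $x\in\Z$,
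\begin{equation}\label{eq:Qnu}
Q(x,y;I')\asymp\int_{I'\times\Tor}R(x)\,d\nu .
\end{equation}
If $z_-\le y\le z_+$ are integers and $F$ is a product of real powers of the $R(z)$, $z_-\le z\le z_+$, then
\begin{equation}\label{eq:intensity}
\E\int_{I'\times\Tor}F\,d\nu\asymp\int_{I'}\av{\E\big[F\,R(z_-)^{-2}R(z_+)^{-2}\big]}dE ,
\end{equation}
with constants independent of $F$, $y$, $z_\pm$ and $I'$.
\end{proposition}

We begin with a deterministic lemma.

\begin{lemma}\label{lem:Q}
We have $Q(x,y;I')\asymp\int_{I'}\|\T(x,y;E)\dot\rho(E)\|\,d\mu(E)$.
\end{lemma}

\begin{proof}
For $h\in L^2(z,z+1)$, define $\tilde h(E)\in\mathbb C^2$ by requiring that $\int h\phi=\tilde h(E)\cdot\Phi(z)$ for all real solutions $\phi$, with $\Phi(z)$ viewed in $\R^2$. Then $|\tilde h(E)|\le C\|h\|$. For $g\in L^2(x,x+1)$ and $h\in L^2(y,y+1)$, the eigenfunction expansion reads
\[
\langle g,f(H)h\rangle=\int f(E)\ \overline{\tilde g(E)}\cdot\T(x,y;E)\dot\rho(E)\tilde h(E)\,d\mu(E).
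\]
This gives the upper bound.

For the lower bound, let
\[
h_1=\varepsilon^{-1}\mathbf 1_{[z,z+\varepsilon]},\qquad h_2=\varepsilon^{-2}\big(\mathbf 1_{[z+\varepsilon,z+2\varepsilon]}-\mathbf 1_{[z,z+\varepsilon]}\big).
\]
As the potential is bounded, $\int h_1\phi$ and $\int h_2\phi$ equal $\phi(z)$ and $\phi'(z)$ up to $O(\varepsilon|\Phi(z)|)$. For a fixed small $\varepsilon$, the vectors $\tilde h_1(E),\tilde h_2(E)$ thus form a uniformly non-degenerate basis. Use these functions at $z=x$ and $z=y$, and for each of the four pairs let $f$ be the sign of the integrand on $I'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nu}]
Admissibility is an open condition, so we may use Section \ref{sec:transfer} on a neighborhood of $I$.

\emph{Step 1: finite volume.} Restrict $H$ to $[-L,L]$, with prescribed arguments $(\vartheta_-,\vartheta_+)\in\Tor^2$ of $\Phi(\mp L)$ as boundary conditions. With the normalized eigenfunctions, form the measure $\sum_n|\Phi_n(y)|^2\delta_{(E_n,\arg\Phi_n(y))}$. Let $\nu_L$ be its mean over $(\vartheta_-,\vartheta_+)$.

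The angles $\theta_\pm=\arg\Phi(\pm L)$, as functions of $(E,\theta)$, satisfy
\[
\partial_\theta\theta_\pm=R(\pm L)^{-2},\qquad\partial_E\theta_\pm=R(\pm L)^{-2}\int_y^{\pm L}\phi^2 .
\]
So the map $(E,\theta)\mapsto(\theta_-,\theta_+)$ has Jacobian $R(-L)^{-2}R(L)^{-2}\int_{-L}^L\phi^2$ in absolute value. The preimages of $(\vartheta_-,\vartheta_+)$ are the eigenpairs, and there $|\Phi_n(y)|^2=1/\int_{-L}^L\phi^2$. The area formula gives
\[
d\nu_L=\pi^{-2}R(-L)^{-2}R(L)^{-2}\,dE\,d\theta .
\]
Condition on the couplings in $[z_-,z_+)$. By independence, Theorem \ref{thm:harnack} and $Z_{-2}=1$, the conditional expectation of $R(-L)^{-2}R(L)^{-2}$ is comparable to $R(z_-)^{-2}R(z_+)^{-2}$. Hence, for large $L$ and continuous $\psi\ge0$ supported near $I$,
\begin{equation}\label{eq:intensityL}
\E\int\psi(E)F\,d\nu_L\asymp\int\psi(E)\av{\E\big[F\,R(z_-)^{-2}R(z_+)^{-2}\big]}dE .
\end{equation}

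\emph{Step 2: limit points.} Write $v=(\cos\theta,\sin\theta)^t$. The measure $\int_\Tor vv^t\,\nu_L(\cdot,d\theta)$ is the mean of the finite volume spectral matrices. Since $H$ is limit point at both ends, these converge vaguely to $\rho$ for every boundary condition \cite[Chapter 9]{CL}. Their masses near $I$ are bounded by a deterministic constant. Indeed, the Weyl functions at the spectral parameter $i$ lie in the Weyl discs of the two unit intervals adjacent to $y$, hence in a fixed compact subset of the upper half-plane. It follows that each vague limit point of $(\nu_L)$ has the form $\mu(dE)\nu_E(d\theta)$, where the $\nu_E$ are probability measures and
\begin{equation}\label{eq:disint}
\dot\rho(E)=\int vv^t\,\nu_E(d\theta).
\end{equation}

\emph{Step 3: rank one.} By \eqref{eq:disint}, $\|\T(x,y;E)\dot\rho(E)\|\le\int R(x)\,\nu_E(d\theta)$. On the other hand, $\|\T\dot\rho\|\ge(\det\dot\rho)^{1/2}$. Fatou's lemma and \eqref{eq:intensityL}, with $F=R(x)$, $z_-=y$ and $z_+=x>y$, yield
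\[
\E\int\psi\,(\det\dot\rho)^{1/2}d\mu\le\liminf_{L\to\infty}\E\int\psi R(x)\,d\nu_L\le C\int\psi(E)Z_{-1}(x,y;E)\,dE .
\]
We have $Z_{-1}\le1$. By Proposition \ref{prop:asymptotics}, $Z_{-1}\to0$ as $x\to\infty$ for all but finitely many $E$. So, almost surely, $\det\dot\rho=0$ $\mu$-almost everywhere near $I$.

\emph{Step 4.} Now \eqref{eq:disint} forces $\nu_E$ to be the point mass at $\operatorname{Ran}\dot\rho(E)$. The limit point is therefore unique near $I$, and $\nu_L$ converges vaguely to it almost surely. By bounded convergence, \eqref{eq:intensityL} passes to the limit. Approximating the indicator function of $I'$ from above and from below gives \eqref{eq:intensity}. Finally, $\|\T vv^t\|=|\T v|$, so \eqref{eq:Qnu} is Lemma \ref{lem:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twosided}]
Take $F=R(x)$ and $\{z_-,z_+\}=\{x,y\}$ in Proposition \ref{prop:nu}. This gives
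\begin{equation}\label{eq:QZ}
\E[Q(x,y;I')]\asymp\int_{I'}Z_{-1}(x,y;E)\,dE .
\end{equation}
It remains to note that $\av{(t^2\cos^2\theta+t^{-2}\sin^2\theta)^{-1/2}}\asymp t^{-1}\log(2t)$ for $t\ge1$.
\end{proof}

\section{Proof of Dynamical Localization}\label{sec:DL}

Let $\hat I$ be the set of pairs $(k,\xi)$ with $k^2\in I$ and $\xi\in[-\infty,\infty]$, subject to $\xi\ge0$ if $k^2=\min I$ and $\xi\le0$ if $k^2=\max I$. The rate in Theorem \ref{thm:main} is
\begin{equation}\label{eq:Gamma}
\Gamma(I)=\min_{(k,\xi)\in\hat I}\Gamma(k,\xi),\qquad\Gamma(k,\xi)=-\lambda^2\int_0^1\Lambda_{-1}(k,\xi t^{2\alpha})\,t^{-2\alpha}dt .
\end{equation}
If $2k\notin\pi\Z$ or $|\xi|=\infty$, then $\Gamma(k,\xi)=\frac{\lambda^2\beta(k)}{2(1-2\alpha)}$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $(k_0,\xi)\in\hat I$. Since $|x|^{-1}=o(|x|^{-2\alpha})$, we can choose intervals of values of $k$, of length $|x|^{-1}$ and with $k^2\in I$, on which the hypotheses of Proposition \ref{prop:asymptotics} hold uniformly. Apply the proposition at the minimizer of $Z_{-1}$ on these intervals. By \eqref{eq:QZ},
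\[
\liminf_{|x|\to\infty}|x|^{2\alpha-1}\log\E[Q(x,y;I)]\ge-\Gamma(k_0,\xi).
\]
Conversely, bound the integrand in \eqref{eq:QZ} by its maximum over $I$. Every sequence of $x$ has a subsequence along which the maximizers satisfy the hypotheses of Proposition \ref{prop:asymptotics} for some pair in $\hat I$. This proves that the limit exists, that the minimum in \eqref{eq:Gamma} is attained, and that they agree.

We turn to positivity. If $\hat u(2k)=0$ for some $k^2\in I$, an infinite $\xi$ gives $\Gamma(I)=0$. Assume now that $\hat u(2k)\ne0$ on $I$, so that $s$ is never a constant function. Only pairs with $2k\in\pi\Z$ and $\xi$ finite need attention.

For $q=-1$, the operator $D_X$ is skew-symmetric on $L^2(\Tor)$, and $D_Xf=(s_Xf^2)'/(2f)$ for $f>0$. Let $f$ be the normalized positive eigenfunction of $\cG(k,\xi)$. Then
\[
\Lambda_{-1}(k,\xi)=-\tfrac14\big(\|D_Af\|^2+\|S_kD_AS_{-k}f\|^2\big)\le0 .
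\]
Suppose that equality holds. Then $s$ and $s(\cdot+k)$ are non-zero multiples of $f^{-2}$. They have the same non-zero mean, so they coincide. As $s$ is a non-constant trigonometric polynomial of degree one in $2\theta$, this forces $k\in\pi\Z$. The eigenvalue equation then reduces to $(D_B+\xi\partial_\theta)f=0$, that is, $s_B+\xi\in\R s$. This holds for at most one value of $\xi$, and it holds for $\xi=0$ exactly when $B\in\R A$. Hence $\Gamma(k,\xi)>0$ unless $k^2$ is critical.

Finally, let $k\in\pi\Z$ and $B\in\R A$. By admissibility $s$ has no zero, and $f=|s|^{-1/2}$ shows that $\Gamma(k,0)=0$.
\end{proof}

Suppose that $\Gamma(I)>0$. By \eqref{eq:Qnu}, almost surely $\sum_xR(x)<\infty$ for $\nu$-almost every $(E,\theta)$. So $\mu$-almost every $E\in I$ is an eigenvalue, and
\begin{equation}\label{eq:atoms}
\nu=\sum_{E_n\in I}|\Phi_n(y)|^2\delta_{(E_n,\arg\Phi_n(y))},
\end{equation}
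where the $\phi_n$ are the normalized eigenfunctions of $H$. Intervals with $\Gamma(I)>0$ cover $(0,\infty)$ up to a countable set, so the positive spectrum is almost surely simple and pure point.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We take $x\to+\infty$, the other direction being its mirror image. Write $Q=Q(x,y;I)$ and $\gamma=\gamma(I)$. By Proposition \ref{prop:asymptotics} and compactness, uniformly in $k^2\in I$,
\begin{equation}\label{eq:uniform}
\log Z_q(x,y;k^2)=\Big(\frac{q(q+2)}2\,\frac{\lambda^2\beta(k)}{1-2\alpha}+o(1)\Big)|x|^{1-2\alpha}.
\end{equation}

\emph{The case $0<p<1$.} The mass of $\nu$ is bounded. Jensen's inequality, Proposition \ref{prop:nu} and \eqref{eq:sym} give
\[
\E[Q^p]\ge c\,\E\int R(x)^pd\nu\asymp\int_IZ_{p-2}(x,y)\,dE=\int_IZ_{-p}(x,y)\,dE .
\]
With \eqref{eq:uniform}, this is the required lower bound.

The upper bound is trivial if $\gamma=0$, since $Q\le1$. Let $\gamma>0$, so that \eqref{eq:atoms} holds. As $\phi_n$ is normalized,
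\[
1\le C\Big(\sum_{z\in\Z}|\Phi_n(z)|^2\Big)^{1-p}\le C\sum_{z\in\Z}|\Phi_n(z)|^{2-2p}.
\]
Therefore
\[
Q^p\le C\sum_n|\Phi_n(x)|^p|\Phi_n(y)|^p\le C\sum_{z\in\Z}\int R(x)^pR(z)^{2-2p}\,d\nu .
\]
We apply \eqref{eq:intensity}, with $z_-$ and $z_+$ the smallest and largest of $x,y,z$, and then Theorem \ref{thm:harnack}. The expectation of the term $z$ is comparable to the integral over $I$ of
\[
\begin{cases}
Z_{-p}(z,y)Z_{p-2}(x,z)\asymp Z_{-p}(x,y),&y\le z\le x,\\
Z_{-p}(x,y)Z_{-2p}(z,x),&z>x,\\
Z_{-p}(x,y)Z_{-2p}(z,y),&z<y .
\end{cases}
\]
The factors $Z_{-2p}$ are at most $1$. By \eqref{eq:mult} and \eqref{eq:uniform}, they are at most $e^{-c|z|^{1-2\alpha}}$ when $|z|\ge Kx$, for $K$ large. Hence $\E[Q^p]\le C_p\,x\int_IZ_{-p}(x,y)\,dE$, and \eqref{eq:uniform} concludes.

\emph{The case $p\ge1$.} The case $p=1$ is part (1), and $\E[Q^p]\le\E[Q]$. For $p'<1<p$, convexity of $p\mapsto\log\E[Q^p]$ gives
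\[
\log\E[Q^p]\ge\log\E[Q]+\frac{p-1}{1-p'}\big(\log\E[Q]-\log\E[Q^{p'}]\big).
\]
After division by $x^{1-2\alpha}$, the right side tends to $-\frac\gamma2-\frac\gamma2(p-1)(1-p')$. Let $p'\uparrow1$.

\emph{The almost sure rate.} Markov's inequality and the Borel--Cantelli lemma give $\limsup x^{2\alpha-1}\log Q\le-(1-\frac p2)\gamma$ for every $p\in(0,1)$. For the lower bound, let $I'\subset I$ be a short interval containing a minimizer of $\beta$. The potential tends to zero at infinity, so $I'$ lies in the spectrum and $\mu(I')>0$. By Jensen's inequality,
\[
Q\ge c\,\mu(I')^{1+1/p}\Big(\int_{I'\times\Tor}R(x)^{-p}d\nu\Big)^{-1/p}.
\]
The last integral has expectation comparable to $\int_{I'}Z_{-2-p}\,dE$. By \eqref{eq:uniform} and Borel--Cantelli, almost surely
\[
\liminf x^{2\alpha-1}\log Q\ge-\Big(1+\frac p2\Big)\frac{\lambda^2}{1-2\alpha}\max_{k^2\in I'}\beta(k).
\]
Let $p\downarrow0$ and shrink $I'$, along sequences.
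\end{proof}

\section{Proof of Theorems \ref{thm:dichotomy} and \ref{thm:examples}}\label{sec:critical}

We return to the coordinate $\zeta$. At a critical energy, $\log Z_{-1}$ may be of smaller order than the error in Proposition \ref{prop:asymptotics}. We compare it instead with the second moment. No monotonicity of the envelope is needed at this stage.

\begin{proposition}\label{prop:second}
For all $x,y\in\Z$, we have $Z_2(x,y)^{-1/2}\le Z_{-1}(x,y)\le CZ_2(x,y)^{-c}$.
\end{proposition}

\begin{proof}
The first bound is Jensen's inequality. For the second, let $y<x$ and $T_j=T(\sigma_j\omega_j)$. For $y\le j\le x$, let $N_j$ be the multiple of $\E[\T(x,j)^t\T(x,j)]$ with determinant one. By Theorem \ref{thm:harnack} with $q=2$, the matrices $N_j^{\pm1}$ are uniformly bounded. There are scalars $m_j$ with
\[
\E[T_j^tN_{j+1}T_j]=m_jN_j,\qquad Z_2(x,y)\asymp\prod_{y\le j<x}m_j .
\]
The matrix $Y_j=N_j^{-1/2}T_j^tN_{j+1}T_jN_j^{-1/2}$ is positive with determinant one. So $Y_j=(1+\|W_j\|^2)^{1/2}+W_j$ with $W_j$ symmetric and traceless. Since $\E Y_j=m_j$, we have $\E W_j=0$. As $W_j$ is a Lipschitz function of $\sigma_j\omega_j$, it follows that $\|W_j\|\le C\sigma_j$. Moreover,
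\begin{equation}\label{eq:dj}
\log m_j=\log\E(1+\|W_j\|^2)^{1/2}\asymp d_j:=\E\|W_j\|^2\le C\sigma_j^2 .
\end{equation}

For a unit vector $v$ and $0<\varepsilon\le\frac12$, Taylor's formula gives
\begin{equation}\label{eq:step}
\E\big[(v\cdot Y_jv)^{-\varepsilon}\big]=1-\frac\varepsilon2d_jw_j(v)+O\big(\varepsilon(\varepsilon+\sigma_j)d_j\big),
\end{equation}
where $w_j(v)=d_j^{-1}\E[\|W_j\|^2-(v\cdot W_jv)^2]$, and $w_j=\frac12$ if $d_j=0$. As a function of $\arg v$, $w_j$ is a trigonometric polynomial of degree at most four, with values in $[0,1]$ and mean $\frac12$.

Fix a unit vector $v_0$ and put
\[
V_j=\E|N_j^{1/2}\T(j,y)v_0|^{-2\varepsilon},\qquad f_j(\zeta)=|N_j^{1/2}\zeta|^{-2\varepsilon}\,w_j\Big(\frac{N_j^{1/2}\zeta}{|N_j^{1/2}\zeta|}\Big).
\]
By \eqref{eq:step} and independence,
\[
V_{j+1}\le V_j-\frac\varepsilon2d_j\,\E f_j(\T(j,y)v_0)+C\varepsilon(\varepsilon+\sigma_j)d_jV_j .
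\]
On the circle, $f_j$ is non-negative, bounded in $H^5$, and has mean at least $c$. Call $j$ good if there is a block $J=[m,j)$ with $m\ge y$, $1\le\tau_J\le2$ and $\sigma_J$ below a small constant. For such $j$, Lemma \ref{lem:block} with $q=-2\varepsilon$ and $r=1$ gives $\bP_Jf_j\ge c\ge c'\bP_J1$. Hence $\E f_j(\T(j,y)v_0)\ge cV_j$, with $c$ independent of $\varepsilon$.

Fixing $\varepsilon$ and the bound on $\sigma_J$ small enough, we get $V_{j+1}\le(1-cd_j)V_j$ for good $j$. The other indices satisfy $\sum\sigma_j^2\le C$ and $V_{j+1}\le(1+C\sigma_j^2)V_j$. Together with \eqref{eq:dj}, this gives $Z_{-1}\le Z_{-2\varepsilon}\le C\prod_jm_j^{-c}$.
\end{proof}

\begin{lemma}\label{lem:frozen}
There is $\sigma_*>0$ such that, for $0<\sigma\le\sigma_*$ and $E,E'\in I$,
\begin{gather}
0\le\ell(\sigma,E)\le C\sigma^2,\qquad|\ell(\sigma,E)-\ell(\sigma,E')|\le C|E-E'|,\label{eq:lip}\\
\ell(\sigma,E)=4\beta(k)\sigma^2+O\big(\sigma^3|\hat u(2k)|+\sigma^4/|\sin k|\big).\label{eq:pert}
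\end{gather}
The order $\kappa(E)$ exists. If $(a_n)$ is as in Theorem \ref{thm:dichotomy}, then $Z_2(x,y;E)\asymp e^{\Sigma(x,y;E)}$.
\end{lemma}

\begin{proof}
The map \eqref{eq:M} preserves the cone of non-negative quadratic forms. By the Perron--Frobenius theorem, it has an eigenvector
\[
N(\zeta)=|\zeta|^2+\re(w\zeta^2),\qquad|w|\le1,
\]
with eigenvalue $e^\ell$. Apply Lemma \ref{lem:block} to $N$, with $q=2$ and the constant sequence $\sigma$. We get $c\le e^{|J|\ell}N\le C$ on the circle for small $\sigma$, so $|w|\le1-c$.

The computation \eqref{eq:dj}, with $N_j$ and $N_{j+1}$ both proportional to $N$, gives the first part of \eqref{eq:lip}. The map \eqref{eq:M} at energy $E'$ sends $N$ to a form at most $(e^{\ell}+C|E-E'|)N$, which gives the second part.

With the notation \eqref{eq:ab} and $g=\sigma\omega_0$, the eigenvalue equation reads
\begin{equation}\label{eq:eig}
e^\ell=1+2\E|\sfb|^2+2\re(w\,\E[\sa\sfb]),\qquad(e^\ell-\E[\sa^2])\,w-\E[\bar\sfb^2]\,\bar w=2\E[\sa\bar\sfb].
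\end{equation}
Since $\E g=0$, the quantities $\E[\sa\sfb]$, $\E[\sa\bar\sfb]$, $\E[\bar\sfb^2]$ and $\E[\sa^2]-e^{2ik}$ are $O(\sigma^2)$. The second equation yields $|w\sin k|\le C\sigma^2$. As $|\sfb|=|g\hat u(2k)|/(2k)+O(g^2)$, the first equation yields \eqref{eq:pert}.

The matrix of \eqref{eq:M} is real analytic near $[0,\sigma_*]\times I$. By Lemma \ref{lem:definable}, $\kappa(E)$ exists, and $w=w(\sigma,E)$ can be chosen with total variation in $\sigma$ bounded uniformly in $E$. Let $N_j$ be the form with parameter $w_j=w(\sigma_j,E)$. For large $|j|$,
\[
e^{-C|w_{j+1}-w_j|}N_j\le e^{-\ell(\sigma_j,E)}\,\E[T_j^tN_{j+1}T_j]\le e^{C|w_{j+1}-w_j|}N_j .
\]
By monotonicity, the differences $|w_{j+1}-w_j|$ have a bounded sum. The finitely many remaining sites contribute a bounded factor. Iterating proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The bounds \eqref{eq:Sigma} follow from \eqref{eq:QZ}, Proposition \ref{prop:second} and Lemma \ref{lem:frozen}. By \eqref{eq:lip}, $\Sigma$ varies by $O(1)$ on energy intervals of length $1/|x|$. So, for fixed $y$ and large $|x|$,
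\begin{equation}\label{eq:minSigma}
c|x|^{-1}e^{-\frac12\min_I\Sigma}\le\E[Q(x,y;I)]\le Ce^{-c\min_I\Sigma}.
\end{equation}
If $\alpha\kappa(E_0)\ge1$ for some $E_0\in I$, then $\Sigma(x,y;E_0)=O(\log|x|)$, which proves (2).

For (1), let $\mathcal Z$ be the finite set of energies in $I$ where $\hat u(2k)\sin k=0$. By analyticity, there is $M$ such that $|\hat u(2k)|$ and $|\sin k|$ are at least $c\delta^M$ at distance at least $\delta$ from $\mathcal Z$. At such energies, \eqref{eq:pert} gives $\ell\ge c\sigma^2\delta^{2M}$ for $\sigma\le c\delta^{2M}$. Take $\delta=|x|^{-\varepsilon}$ with $0<2M\varepsilon<\min(\alpha,1-2\alpha)$. The sites with $|j|\geq|x|/2$ then give $\Sigma\ge c|x|^{1-2\alpha-2M\varepsilon}$.

If instead $|E-E_0|\le\delta$ with $E_0\in\mathcal Z$, we keep only the first $|x|^\varepsilon$ sites. By \eqref{eq:lip}, $\Sigma\ge c|x|^{\varepsilon(1-\alpha\kappa(E_0))}-C$. Thus $\min_I\Sigma$ grows at least like a power of $|x|$.
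\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(1) Near $k_0$, \eqref{eq:pert} gives $\ell\le C(\sigma^2(k-k_0)^2+\sigma^4)$. As $4\alpha>1$, it follows that $\Sigma\le C$ for $|k-k_0|\le|x|^{\alpha-1/2}$. Apply \eqref{eq:Sigma}, and then $\E[Q^2]\ge\E[Q]^2$.

(2) Here $\hat u(2k)=0$ exactly when $k\in\pi\Z$. At a fixed distance from these points, $\Sigma\asymp|x|^{1-2\alpha}$ by \eqref{eq:pert}. So let $\delta=k-\pi m$ and $\sigma$ be small. Put $g=\sigma\omega_0$, $k_g=\sqrt{E-g}$ and
\[
\eta=k_g-\pi m=\delta-\frac g{2k}+O(g^2).
\]
Solving the equation on one cell gives
\[
\sa=\cos k_g+\frac i2\Big(\frac k{k_g}+\frac{k_g}k\Big)\sin k_g=e^{ik_g}+O(g^2|\eta|),\qquad\sfb=\frac{ig\sin k_g}{2kk_g}.
\]
Consequently,
\[
\E[\sa\bar\sfb]=\sigma^2\Big(\frac i{4k^3}+O(\sigma+|\delta|)\Big),\qquad\E[\bar\sfb^2]=O\big(\sigma^2(\sigma+|\delta|)^2\big).
\]
Also $\E[\sa^2]=e^{2i\delta}+O(\sigma^2)$ and $|\E[\sa^2]|\le1-c\sigma^2$, so that $|e^\ell-\E[\sa^2]|\asymp\sigma^2+|\delta|$. The second equation in \eqref{eq:eig} now gives
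\[
|w|\asymp\frac{\sigma^2}{\sigma^2+|\delta|}.
\]

The matrix $T(g)$ preserves the form $\phi'^2+k_g^2\phi^2$, whose parameter is $w_g=g/(2E-g)$. On the hyperbolic disc of parameters, it acts as a rotation of angle $2k_g$ about $w_g$. It therefore moves $w$ by a distance comparable to $|\eta|\,|w-w_g|$. The norm $\|W_j\|$ in \eqref{eq:dj} is the hyperbolic sine of this distance, so
\[
\ell\asymp\E\big[\eta^2|w-w_g|^2\big].
\]
Let $\varepsilon$ be a small constant and $\sigma\le\varepsilon$. If $|\delta|\le\varepsilon\sigma$, then $|w-w_g|\asymp|w|$ and $\E[\eta^2]\asymp\sigma^2$. If $|\delta|\ge\sigma/\varepsilon$, then $|\eta|\asymp|\delta|$ and $\E|w-w_g|^2\asymp\sigma^2$. In both ranges,
\[
\ell\asymp h(\sigma,\delta):=\frac{\sigma^6}{(\sigma^2+|\delta|)^2}+\sigma^2\delta^2 .
\]
In the intermediate range, $0\le\ell\le C\sigma^4\asymp h$. The corresponding sites satisfy $j_1\le|j|\le Cj_1$ for some $j_1=j_1(\delta)$. Their contribution to $\sum_jh(\sigma_j,\delta)$ is at most a constant times that of the sites $j_1/2\le|j|<j_1$, which lie in the first range. Hence, for large $|x|$,
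\[
1+\Sigma(x,y;E)\asymp\delta^2|x|^{1-2\alpha}+\sum_{1\le j\le|x|}\min\big(j^{-2\alpha},\delta^{-2}j^{-6\alpha}\big).
\]

Let $j_\delta=|\delta|^{-1/(2\alpha)}$. If $j_\delta\ge|x|/2$, the last sum is comparable to $|x|^{1-2\alpha}$. Otherwise it is comparable to
\[
\delta^{-2}|x|^{1-6\alpha},\qquad\delta^{-2}\log(|x|/j_\delta),\qquad j_\delta^{1-2\alpha}
\]
for $\alpha<\frac16$, $\alpha=\frac16$ and $\alpha>\frac16$ respectively. Up to constants, the minimum over $\delta$ is reached, in the three cases, at
\[
|\delta|=|x|^{-\alpha},\qquad|\delta|=|x|^{-1/6}(\log|x|)^{1/4},\qquad|\delta|=|x|^{-2\alpha(1-2\alpha)/(1+2\alpha)}.
\]
Only $|\delta|$ matters, so $(\pi m)^2$ may be an endpoint of $I$. The three minima are the quantities in the statement, and \eqref{eq:minSigma} finishes the proof.
\end{proof}

\appendix

\section{General estimates}

\begin{lemma}\label{lem:parabolic}
Consider $\partial_tf=b_2f''+b_1f'+b_0f$ on $[0,\tau]\times\Tor$. Assume that the coefficients are real and measurable in $t$, that each of their $\theta$-derivatives is bounded, and that $b_2\ge c>0$. Then the propagators are bounded on every $H^r$. If $f(0)\ge0$ and $1\le t\le\tau$, then
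\[
f(t)\ge c_0\av{f(0)},\qquad\|f(t)\|_{H^r}\le C_0\av{f(0)}.
\]
The constants depend only on $r$, $\tau$ and the bounds on the coefficients.
\end{lemma}

\begin{proof}
Integration by parts gives $\frac d{dt}\|f\|_{H^r}^2\le-c\|f\|_{H^{r+1}}^2+C\|f\|_{H^r}^2$. This proves boundedness and, by induction on $r$, the estimate $\|f(t)\|_{H^r}\le C\|f(t-\frac12)\|_{L^2}$. By Aronson's theorem \cite{Ar}, the fundamental solution on $\R$ obeys upper and lower Gaussian bounds for bounded times. After periodization, the kernel on $\Tor$ lies between two positive constants for $\frac12\le t\le\tau$. Both estimates follow.
\end{proof}

The next lemma collects standard properties of the o-minimal structure $\R_{\mathrm{an}}$ of globally subanalytic sets; see \cite{DM}. A set is definable in this structure if it is described by a first-order formula involving polynomials and restrictions of real analytic functions to compact boxes. This applies to the set of triples $(\sigma,E,w)$ in Lemma \ref{lem:frozen}, and to the graph of $e^{\ell}-1$.

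\begin{lemma}\label{lem:definable}
A definable family of non-empty sets admits a definable selection. Let $F:(0,\sigma_*]\times I\to\R$ be definable and bounded. Then each $F(\cdot,E)$ is monotone on the pieces of a partition into a number of intervals bounded uniformly in $E$. In particular, its total variation is uniformly bounded. For each $E$, either $F(\sigma,E)=0$ for small $\sigma$, or $F(\sigma,E)\sim c\sigma^\kappa$ as $\sigma\downarrow0$ for some $c\ne0$ and $\kappa\in\mathbb Q$.
\end{lemma}

\end{document}
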